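\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A_{\mathrm{fin}}}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\rG}{\mathrm G}
\newcommand{\rH}{\mathrm H}
\newcommand{\rmm}{\mathrm m}
\newcommand{\cO}{\mathcal O}
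\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Good heights on homogeneous varieties from mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a connected semisimple group over $\Q$ without compact $\Q$-factors and let $\bH$ be a connected reductive subgroup without nontrivial $\Q$-characters. R.~Zhang proved that $\bG/\bH$ carries a geometric height for which every arithmetic orbit is counted by the expected volume. It follows that $\bG/\bH$ is strongly Hardy--Littlewood for this height when both groups are semisimple and simply connected. His proof rests on measure rigidity for unipotent flows. We give a short proof whose only dynamical input is the Howe--Moore theorem. The height is built from one highest weight function on $\bG/\bH$, and the argument does not need $\bH$ to be reductive.
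\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The integral points of a homogeneous variety $\bU=\bG/\bH$ fall into finitely many orbits of an arithmetic group $\Gamma$. One expects the number of points of bounded height on each orbit to be governed by a volume. Since Duke--Rudnick--Sarnak \cite{DRS93}, this has been approached through the distribution of translates of a closed $\bH(\R)$-orbit in $\bG(\R)/\Gamma$.

For symmetric varieties, Eskin--McMullen \cite{EM93} deduced the required equidistribution from mixing. See \cite{GOS09} for the connection with compactifications, and \cite{KSS16} for wavefront spherical spaces. For more general $\bH$, Eskin--Mozes--Shah \cite{EMS96} used Ratner's theorem \cite{Rat91}. They found that the translates may focus on orbits of intermediate subgroups, so that the expected formula can fail for a given height. Zhang \cite{Zha24} showed that some height always avoids this. The purpose of this paper is to prove his theorem by mixing alone.

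\subsection{Hardy--Littlewood varieties}

Throughout the paper:
\begin{itemize}
\item $\bG$ is a connected semisimple group over $\Q$, and each of its $\Q$-simple factors has a noncompact group of real points;
\item $\bH\neq\bG$ is a connected $\Q$-subgroup with no nontrivial $\Q$-characters, and $\bU:=\bG/\bH$.
\end{itemize}
(For $\bH=\bG$ the counting statements are trivial.) Fix a nonzero invariant top-degree form $\omega$ on $\bU$ over $\Q$, and let $\omega_\infty$ be the induced measure on $\bU(\R)$.

Put $\rG:=\bG(\R)^\circ$. As in \cite{Zha24}, arithmetic subgroups are taken inside $\bG(\Q)\cap\rG$. For $x\in\bU(\Q)$, let $\bH_x$ be its stabilizer, put $\rH_x:=\bH_x(\R)\cap\rG$, and set
\[
c(x,\Gamma):=\frac{\Vol(\rH_x/\rH_x\cap\Gamma)}{\Vol(\rG/\Gamma)}.
\]
The Haar measures are normalized so that their quotient is $\omega_\infty$ on $\rG.x$.

\subsubsection{Heights}
A \emph{smooth $\bG$-pair} $(\bX,\bD)$ over $\Q$ consists of a smooth projective $\bG$-variety and a $\bG$-stable strict normal crossing divisor, both over $\Q$. Strictness includes that the $\Q$-irreducible components of $\bD$ are smooth. Suppose that $\bX\setminus\bD=\bU$, and let $\bL$ be an effective divisor over $\Q$ with support $\bD$ and canonical section $\one_{\bL}$. A continuous metric on $\cO_{\bX}(\bL)$ over $\bX(\R)$ defines
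\[
\Ht(y):=\lVert\one_{\bL}(y)\rVert^{-1},\qquad B_R:=\{y\in\bU(\R)\mid \Ht(y)\le R\}.
\]
The sets $B_R$ are compact.

\subsubsection{Theorems}

\begin{thm}\label{thm:count}
There exist a smooth $\bG$-pair $(\bX,\bD)$ over $\Q$ with $\bX\setminus\bD=\bU$, an effective divisor $\bL$ over $\Q$ with support $\bD$, and an integer $a\ge1$ with the following property. For every continuous metric on $\cO_{\bX}(\bL)$, every $x\in\bU(\Q)$ and every arithmetic subgroup $\Gamma$,
\[
\lim_{R\to\infty}\frac{\#(\Gamma.x\cap B_R)}{\omega_\infty(\rG.x\cap B_R)}=c(x,\Gamma).
\]
Moreover, $\omega_\infty(\rG.x\cap B_R)\sim C R^a$ for some $C>0$ depending on $x$ and the metric.
\end{thm}

When $\bH$ is semisimple, $\omega$ also induces a measure $\omega_{\mathrm{fin}}=\prod_p\omega_p$ on the finite adelic points $\bU(\Af)$. The next statement says that $\bU$ is \emph{strongly Hardy--Littlewood} with respect to $\Ht$, in the sense of Borovoi--Rudnick \cite{BR95}.

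\begin{thm}\label{thm:HL}
Assume in addition that $\bG$ and $\bH$ are semisimple and simply connected, and let $\Ht$ be as in Theorem \ref{thm:count}. For every connected component $O$ of $\bU(\R)$ and every nonempty compact open set $\mathscr K\subset\bU(\Af)$,
\[
\#\bigl(\bU(\Q)\cap((O\cap B_R)\times\mathscr K)\bigr)\sim\omega_\infty(O\cap B_R)\,\omega_{\mathrm{fin}}(\mathscr K).
\]
\end{thm}

Theorem \ref{thm:HL} is \cite[Theorem 1.2]{Zha24}. Theorem \ref{thm:count} contains the general form of that result, proved in \cite[Section 6.8]{Zha24} for reductive $\bH$.

\subsection{An example}
The classical count of primitive vectors shows the mechanism. Take $\bG=\mathbf{SL}_2$ and $\bU=\mathbb A^2\setminus\{0\}$. Let $\bN$ be the upper triangular unipotent group and let $\lambda(t)=\operatorname{diag}(t,t^{-1})$. A vector $y$ with $y_2\ne0$ is uniquely $nz$, with $n\in\bN$ and $z$ on the second axis. In these coordinates the dilation $y\mapsto t^{-1}y$ reads
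\[
nz\longmapsto n\lambda(t)z.
\]
Large balls are dilates of a fixed ball, and $\lambda(t)$ is mixing on $\rG/\Gamma$. These two facts give the count. We shall see that every $\bU$ has such a dilation.

\subsection{Outline of the proof and earlier work}

\subsubsection{Outline}
A highest weight function on $\bU$ identifies a dense open subset with a product $\bN\times\bZ$ and defines a dilation $\theta_t(nz)=n\lambda(t)z$. In Section \ref{sec:geometry} we construct a compactification with a boundary divisor $\bE$ for which $\theta_t$ is, generically, scaling in the normal direction. In Section \ref{sec:mixing} we use mixing to show that the homogeneous measures indexed by a $\theta_t$-dilate of any fixed set equidistribute on average. In Section \ref{sec:heights} we choose $\bL$ so that the volume of $B_R$ concentrates along $\bE$. There $B_R$ is asymptotically a dilate of a fixed set, and the theorems follow.

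The proof in \cite{Zha24} establishes equidistribution along \emph{every} sequence tending to a certain part of the boundary. For this it uses Ratner's theorem and linearization, nondivergence criteria, a study of intermediate subgroups, and an enlargement of $\bG$ by the centralizer of $\bH$. Counting only requires equidistribution on average, and for our divisor none of these steps is needed.

\subsubsection{Sources of the ideas}
The decomposition $\bN\times\bZ$ is the local structure theorem of Brion--Luna--Vust \cite{BLV86}, and we reproduce Knop's moment map proof \cite{Kno94}. Its real form, and the use of positivity to find real highest weight functions, come from \cite{KKS15}. The valuation defining $\bE$ is a central invariant valuation in the theory of \cite{LV83,Kno94}. Such valuations are studied over general ground fields in \cite{KK16}. We prove the little that we need from this theory.

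Unfolding, and thickening in a contracted direction, follow \cite{DRS93,EM93}; the latter idea goes back to Margulis's thesis. Choosing the coefficients of $\bL$ so that a prescribed divisor dominates is taken from \cite[Section 5]{Zha24}. Our volume estimate is an elementary case of those of Chambert-Loir--Tschinkel \cite{CLT10}. What we add is the observation that mixing applies along the divisor of a suitable central valuation, with no symmetry or sphericity assumption on $\bH$.

\subsubsection{What is not treated}
The freedom to choose the height is essential here. We do not reprove the results of \cite{Zha24} on prescribed heights, such as the log anti-canonical one, or on stabilizers of infinite covolume.

\section*{Notations}

Bold letters denote algebraic groups and varieties, and gothic letters denote Lie algebras. We put $d:=\dim\bU$ and write $\PP(V)$ for the space of lines in $V$. The group $\bG$ acts on functions by $(g\varphi)(y)=\varphi(g^{-1}y)$. Lengths of weights are measured with the Killing form.

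By Chevalley's theorem, $\bH$ is the stabilizer of a rational line in a $\Q$-representation $V_0$. Having no nontrivial $\Q$-characters, it fixes this line pointwise. Hence $\bU$ is an orbit in $V_0$ and is quasi-affine.

If $x=g\bH\in\bU(\Q)$ with $g\in\bG(\Qb)$, conjugation by $g$ identifies the character groups of $\bH$ and $\bH_x$ as Galois modules. So $\bH_x$ has no nontrivial $\Q$-characters either, and $0<c(x,\Gamma)<\infty$ by the theorem of Borel--Harish-Chandra \cite{BHC62}.

\section{Geometry of Equivariant Compactifications}\label{sec:geometry}

\subsection{Highest weight functions}
A \emph{highest weight function} is a nonconstant $f\in\C[\bU]$ such that the stabilizer of the line $\C f$ is parabolic. It generates an irreducible module, whose highest weight we call the \emph{weight} of $f$.

Call a $\Q$-simple factor of $\bG$ \emph{active} if it acts nontrivially on $\bU$. There is at least one, as $\bH\ne\bG$. Call a dominant weight \emph{full} if it is nontrivial on every active factor.

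\begin{lem}\label{lem:real}
There is a highest weight function in $\R[\bU]$ of full weight.
\end{lem}

\begin{proof}
Let $\bP_0=\bM\bA\bN_0$ be a minimal parabolic $\R$-subgroup, with $\bA$ a maximal $\R$-split torus, $\bM$ connected and $\bM(\R)$ compact. Let $\bG_i$ be an active factor. Choose a nontrivial cocharacter $\mu$ of $\bA\cap\bG_i$ that is dominant for $\bP_0$. The kernel of the action on $\bU$ is a normal $\Q$-subgroup, so it meets $\bG_i$ in a finite group. Hence $\mu$ acts nontrivially on some finite-dimensional $\bG$-submodule of $\R[\bU]$.

As $\bG$ acts with determinant one, the largest $\mu$-weight on this module is positive. Its eigenspace is $\bP_0$-stable. Take a nonzero $\bA$-weight space in the $\bN_0$-invariants of this eigenspace, and let $(w_j)$ be an orthonormal basis of it for an $\bM(\R)$-invariant inner product. Then $f_i:=\sum w_j^2$ is nonzero, since $\bU(\R)$ is Zariski dense. It is a $\bP_0$-eigenvector of positive $\mu$-weight. Dominant weights cannot cancel, so $\prod_i f_i$ has full weight.
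\end{proof}

\subsection{The dilation}\label{sub:dilation}
Let $f$ be a highest weight function defined over a subfield $k\subset\C$. Let $\bP$ be the stabilizer of $\C f$, let $\eta$ be its character on this line, and let $\bN$ be its unipotent radical. Choose a maximal $k$-torus $\bT\subset\bP$.

Let $\zeta\in\mathfrak t$ be dual to $\mathrm d\eta$ under the Killing form $(\cdot,\cdot)$. Let $\lambda$ be the primitive cocharacter of $\bT$ that is a positive multiple of $\zeta$. Both are defined over $k$. The roots of $\bN$ are exactly the roots $\alpha$ with $\langle\alpha,\lambda\rangle>0$. In particular,
\begin{equation}\label{eq:contract}
\lim_{t\to0}\lambda(t)n\lambda(t)^{-1}=1\qquad(n\in\bN).
\end{equation}
Put $\bU_f:=\{f\ne0\}$.

\begin{lem}[Local structure theorem]\label{lem:LST}
There is a $\lambda$-stable closed $k$-subvariety $\bZ\subset\bU_f$ such that $(n,z)\mapsto nz$ is an isomorphism $\bN\times\bZ\to\bU_f$.
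\end{lem}

\begin{proof}
Define $\Phi:\bU_f\to\mathfrak g$ by $(\Phi(y),\xi)=(\xi f)(y)/f(y)$ for $\xi\in\mathfrak g$. This map is $\bP$-equivariant. For $\xi\in\mathfrak p$ the right side equals $\mathrm d\eta(\xi)=(\zeta,\xi)$. So $\Phi$ takes values in $\zeta+\mathfrak p^\perp=\zeta+\mathfrak n$.

Since $\ad\zeta$ is invertible on $\mathfrak n$, the $\bN$-orbit of $\zeta$ is open in $\zeta+\mathfrak n$ and has trivial stabilizer. It is also closed, being an orbit of a unipotent group in an affine variety. Thus $n\mapsto\Ad(n)\zeta$ is an isomorphism $\bN\to\zeta+\mathfrak n$. Take $\bZ:=\Phi^{-1}(\zeta)$.
\end{proof}

Define an action $\theta$ of $\Gm$ on $\bU_f$ by
\[
\theta_t(nz):=n\lambda(t)z.
\]
It is nontrivial, because $f(\theta_ty)=t^{-\langle\eta,\lambda\rangle}f(y)$ and $\langle\eta,\lambda\rangle>0$.

\begin{lem}\label{lem:cone}
There are integers $e,a\ge1$, a smooth $k$-variety $\bS$ with a top-degree form $\omega_{\bS}$, and a $\theta$-stable open subset of $\bU_f$ isomorphic over $k$ to $\bS\times\Gm$, on which
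\begin{equation}\label{eq:cone}
\theta_t(s,u)=(s,t^eu),\qquad \omega=u^{-a-1}\,\omega_{\bS}\wedge\mathrm du.
\end{equation}
\end{lem}

\begin{proof}
Being quasi-affine, $\bU_f$ is an invariant open subset of an affine $\Gm$-variety. Inverting a nonzero homogeneous function that vanishes on the complement gives a $\theta$-stable affine open subset $\Spec\mathcal R$, with $\mathcal R$ graded. Let $e\Z$ be the group generated by the degrees that occur. After inverting one more homogeneous element, $\mathcal R$ contains a unit $u$ of degree $e$. Then $\mathcal R=\mathcal R_0[u^{\pm1}]$, and we take $\bS:=\Spec\mathcal R_0$.

By $\bN$-invariance, $\omega=\omega_{\bN}\wedge\omega_{\bZ}$ with $\omega_{\bN}$ an invariant form on $\bN$. The element $\lambda(t)$ preserves $\omega$ and acts by $(n,z)\mapsto(\lambda(t)n\lambda(t)^{-1},\lambda(t)z)$. It multiplies $\omega_{\bN}$ by $t^\delta$, where $\delta>0$ is the sum of the $\lambda$-weights on $\mathfrak n$. It therefore multiplies $\omega_{\bZ}$ by $t^{-\delta}$, and $\theta_t^*\omega=t^{-\delta}\omega$. This gives \eqref{eq:cone} with $a=\delta/e$, which is an integer because $\theta_t$ is the identity when $t^e=1$.
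\end{proof}

\subsection{The valuation}
For $\varphi\in\C(\bU)^\times$, let $v(\varphi)$ be the order at $t=0$ of the rational function $\varphi(\theta_ty)$ on $\bU_f\times\Aone$. In the coordinates \eqref{eq:cone}, we have $v=e\cdot\ord_{u=0}$.

\begin{lem}\label{lem:valuation}
The number $v(\varphi)$ equals the order at $t=0$ of the rational function $\varphi(g\lambda(t)y)$ on $\bG\times\bU\times\Aone$. Consequently $v$ is $\bG$-invariant and depends only on the weight of $f$.
\end{lem}

\begin{proof}
Let $\bP^-\supset\bT$ be the parabolic opposite to $\bP$. We may restrict to $g=np$ in the open cell $\bN\bP^-$. The map $(p,y,t)\mapsto\lambda(t)^{-1}p\lambda(t)y$ extends regularly to $t=0$. On the open set where its value lies in $\bU_f$, write this value as $n'z'$ by Lemma \ref{lem:LST}. Then
\[
np\lambda(t)y=\theta_t(y'),\qquad\text{where } y':=n\cdot\lambda(t)n'\lambda(t)^{-1}\cdot z'.
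\]
By \eqref{eq:contract}, $y'$ is also regular at $t=0$. Its restriction to $t=0$ maps onto $\bU_f$, since there $y'=nz$ for $p=1$ and $y=z\in\bZ$.

Now write $\varphi(\theta_ty)=t^{v(\varphi)}\varphi_1(y,t)$, with $\varphi_1$ a unit at the generic point of $\{t=0\}$. Then $\varphi_1(y',t)$ is again a unit at the generic point of $\{t=0\}$. This proves the first assertion.

The order of $\varphi(g\lambda(t)y)$ is unchanged if we translate $g$ on the left or conjugate $\lambda$. The weight of $f$ determines $\lambda$ up to conjugacy, so the second assertion follows.
\end{proof}

We write $v_\eta$ for this valuation.

\subsection{The compactification}
Let $\chi$ be the weight given by Lemma \ref{lem:real}. The isotypic components of $\Qb[\bU]\subset\Qb[\bG]$ are finite-dimensional, and $\operatorname{Gal}(\Qb/\Q)$ permutes them. Let $\Xi$ be the finite set of highest weights of the conjugates of the $\chi$-component, and let $W$ be the sum of these conjugates. Then $W$ is defined over $\Q$. The Killing form and the $\Q$-simple factors are defined over $\Q$, so the weights in $\Xi$ all have the same length and are all full.

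For a nonzero finite-dimensional $\bG$-module $V$ of regular functions on $\bU$, evaluation defines an equivariant morphism $\bU\to\PP(V^*)$. It has no base points because $\bU$ is homogeneous.

We use Hironaka's theorem in its equivariant form \cite[Theorems 3.35, 3.36 and Proposition 3.9.1]{Kol07}: every projective equivariant compactification of $\bU$ over $\Q$ is equivariantly dominated by a smooth $\bG$-pair $(\bX,\bD)$ over $\Q$ with $\bX\setminus\bD=\bU$.

\begin{prop}\label{prop:model}
There is a smooth $\bG$-pair $(\bX,\bD)$ over $\Q$ with $\bX\setminus\bD=\bU$ such that:
\begin{enumerate}
\item the evaluation map extends to a morphism $\pi:\bX\to\PP(W^*)$;
\item for $\eta\in\Xi$, the centre $\bE_\eta$ of $v_\eta$ is a prime divisor, and $\bE:=\bigcup_{\eta\in\Xi}\bE_\eta$ is a $\Q$-irreducible component of $\bD$;
\item let $f\in k[\bU]$ be a highest weight function of weight $\eta\in\Xi$. After shrinking $\bS$, the inclusion $\bS\times\Gm\subset\bU$ extends to an open embedding $\bS\times\Aone\subset\bX$ over $k$, with $\bS\times\{0\}$ dense in $\bE_\eta$.
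\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:cone} to a highest weight function of weight $\chi$ over $\Qb$. A transcendence basis $\varphi_1,\dots,\varphi_{d-1}$ of $\Qb(\bS)$ consists of $v_\chi$-units with algebraically independent residues. Write $\varphi_j=p_j/q$ with $p_j,q\in\Qb[\bU]$, and let $V$ be the $\bG$-module generated by $q$ and the $p_j$. Since $v_\chi$ is invariant, $v_\chi\ge v_\chi(q)$ on $V$.

Take the closure of $\bU$ in
\[
\PP(V_0\oplus\Q)\times\PP(W^*)\times\prod_{V'}\PP(V'^*),
\]
where $V'$ runs over the finitely many Galois conjugates of $V$. This is an equivariant compactification over $\Q$. Let $(\bX,\bD)$ be a smooth $\bG$-pair dominating it. Then (1) holds.

The generic point of the centre of $v_\chi$ maps into the chart $q\neq0$ of $\PP(V^*)$. So the $\varphi_j$ are regular there, and their restrictions to the centre are algebraically independent. The centre thus has dimension at least $d-1$. It lies in $\bD$, because $v_\chi$ is negative on a highest weight function of weight $\chi$. The construction of $v_\eta$ commutes with Galois conjugation, so the $\bE_\eta$ are the conjugates of $\bE_\chi$. This proves (2).

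In (3), the local rings of $\bS\times\Aone$ along $\bS\times\{0\}$ and of $\bX$ along $\bE_\eta$ are both the valuation ring of $v_\eta$. Hence the birational map $\bS\times\Aone\dashrightarrow\bX$ is an isomorphism near the generic points of these divisors. After shrinking $\bS$, it is an open embedding near all of $\bS\times\{0\}$, which it sends into $\bD$. It is also an open embedding of $\bS\times\Gm$ into $\bU$. So it is an open embedding.
\end{proof}

We fix this pair. By (3) and \eqref{eq:cone}, $a+1$ is the order of the pole of $\omega$ along $\bE_\eta$. As $\omega$ is defined over $\Q$, the integer $a$ does not depend on $\eta\in\Xi$ or on $f$.

\subsection{Real points}
To obtain a divisor $\bL$ over $\Q$ we must treat all the conjugates of $\bE_\chi$. The next lemma shows that each conjugate with a real point comes from a real dilation.

\begin{lem}\label{lem:conjugates}
If $\bE_\eta$ meets $\bX(\R)$, then $\R[\bU]$ contains a highest weight function of weight $\eta$.
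\end{lem}

\begin{proof}
Take $f\in W_\C$ of weight $\eta$, with $\bT,\bP,\bP^-,\lambda$ as above. Every $\bT$-weight of $W_\C$ has length at most $|\eta|$. This has two consequences for the weight space $Y\subset W_\C^*$ of weight $-\eta$.
\begin{itemize}
\item By the Cauchy--Schwarz inequality, $Y$ is the eigenspace of $\lambda$ with the smallest exponent.
\item Since $|\eta+\alpha|>|\eta|$ for every positive root $\alpha$, every line in $Y$ is a lowest weight line. Its stabilizer is $\bP^-$.
\end{itemize}
In particular $\bG\cdot\PP(Y)$ is closed, as $\bG/\bP^-$ is complete.

For $z\in\bZ$, evaluation at $z$ has a nonzero component in $Y$, because $f(z)\ne0$. Hence $\pi(\theta_t(nz))=n\lambda(t)\pi(z)$ tends to a point of $\bG\cdot\PP(Y)$ as $t\to0$. By Proposition \ref{prop:model}(3), it follows that $\pi(\bE_\eta)\subset\bG\cdot\PP(Y)$.

A real point of $\bE_\eta$ therefore gives a real line in $W^*$ whose stabilizer is an $\R$-subgroup conjugate to $\bP^-$ over $\C$. This line generates a real submodule whose dual is absolutely irreducible of highest weight $\eta$. By complete reducibility, this dual embeds in $W_\R$. A parabolic $\R$-subgroup opposite to the stabilizer is conjugate to $\bP$, so it preserves a unique line in the dual. By uniqueness this line is real, and any real generator of it will do.
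\end{proof}

\section{Equidistribution and Mixing}\label{sec:mixing}

Fix $x\in\bU(\Q)$ and an arithmetic subgroup $\Gamma$. Put $c:=c(x,\Gamma)$ and $O:=\rG.x$, which is the connected component of $x$ in $\bU(\R)$. Let $\rmm$ be the invariant probability measure on $\rG/\Gamma$.

\subsection{Unfolding}
For $F\in C_c(\rG/\Gamma)$ or $F=1$, let $F^\sharp(g.x)$ be the mean value of $h\mapsto F(gh\Gamma)$ on $\rH_x/\rH_x\cap\Gamma$. This is a continuous function on $O$, bounded by $\sup|F|$. For $\varphi\in L^1(O,\omega_\infty)$, put
\[
\widehat\varphi(g\Gamma):=\sum_{y\in\Gamma.x}\varphi(gy).
\]
Integrating $F(g\Gamma)\varphi(g.x)$ over $\rG/\rH_x\cap\Gamma$ in two ways shows that $\widehat\varphi\in L^1(\rmm)$ and that
\begin{equation}\label{eq:unfold}
\int_{\rG/\Gamma}F\,\widehat\varphi\dd\rmm=c\int_O F^\sharp\varphi\dd\omega_\infty .
\end{equation}

\subsection{Mixing}
We use the following standard form of the Howe--Moore theorem.

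\begin{thm}[{\cite{HM79}; see also \cite[Theorem 2.2.20]{Zim84}}]\label{thm:HM}
Let $(g_j)$ be a sequence in $\rG$ whose image in the adjoint group of each $\Q$-simple factor tends to infinity. Then for $F\in L^\infty(\rmm)$ and $F'\in L^1(\rmm)$,
\[
\int F(g_jp)F'(p)\dd\rmm(p)\longrightarrow\rmm(F)\,\rmm(F').
\]
\end{thm}

To obtain this form, pass to a finite cover of $\rG/\Gamma$ that is a product of arithmetic quotients of the $\Q$-simple factors. An arithmetic lattice in a $\Q$-simple group is irreducible, so each noncompact simple real factor acts ergodically on the corresponding quotient. The vanishing of matrix coefficients then gives the statement for $F'\in L^2$, and $L^2$ is dense in $L^1$.

\subsection{Equidistribution of dilates}
The next proposition is the only dynamical step of the proof.

\begin{prop}\label{prop:dilates}
Let $\theta$ be the dilation attached to a real highest weight function $f$ of full weight. For $F\in C_c(\rG/\Gamma)$ and $\varphi\in L^1(O,\omega_\infty)$,
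\[
\lim_{t\to0^+}\int_O F^\sharp(\theta_ty)\,\varphi(y)\dd\omega_\infty(y)=\rmm(F)\int_O\varphi\dd\omega_\infty .
\]
\end{prop}

\begin{proof}
The group $\bN(\R)$ is connected. So, by Lemma \ref{lem:LST}, $O$ equals $\bN(\R)\times Z$ up to a null set, where $Z:=\bZ(\R)\cap O$. The measure $\omega_\infty$ is a product $\mathrm dn\,\mathrm dz$. Since $F^\sharp$ is bounded, it suffices to treat a family of $\varphi$ with dense span in $L^1$. We take $\varphi(nz)=\alpha(n)\beta(z)$, with $\alpha,\beta$ continuous of compact support and $\int\alpha=1$.

For $n_0\in\bN(\R)$, set
\begin{align*}
I_t(n_0)&:=\int_Z F^\sharp(n_0\lambda(t)z)\,\beta(z)\dd z,\\
J_t(n_0)&:=\int_O F^\sharp(n_0\lambda(t)y)\,\varphi(y)\dd\omega_\infty(y)
=\iint F^\sharp\bigl(n_0\cdot\lambda(t)n\lambda(t)^{-1}\cdot\lambda(t)z\bigr)\,\alpha(n)\beta(z)\dd n\dd z .
\end{align*}
The convergence in \eqref{eq:contract} is uniform on the support of $\alpha$, and $p\mapsto F(n_0p)$ is uniformly continuous. Hence $I_t(n_0)-J_t(n_0)\to0$.

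Since the weight is full, $\lambda$ projects nontrivially to exactly the active factors. Choose a real cocharacter $\mu$ of the product of the remaining factors that is nontrivial in each of them. Then $g_t:=n_0\lambda(t)\mu(t)$ acts on $O$ as $n_0\lambda(t)$ does, and it tends to infinity in every $\Q$-simple factor as $t\to0^+$. By \eqref{eq:unfold} and Theorem \ref{thm:HM},
\[
J_t(n_0)=\frac1c\int F(g_tp)\,\widehat\varphi(p)\dd\rmm(p)\longrightarrow\frac1c\,\rmm(F)\,\rmm(\widehat\varphi)=\rmm(F)\int_O\varphi\dd\omega_\infty .
\]
So $I_t(n_0)$ has the same limit. The integral in the statement is $\int I_t(n_0)\alpha(n_0)\dd n_0$, and dominated convergence finishes the proof.
\end{proof}

\section{Good Height Functions and Orbital Counting}\label{sec:heights}

\subsection{The divisor}
Recall that $\omega$ has a pole of order $a+1$ along $\bE$. Choose an integer $M\ge1$ such that its pole order along every other component of $\bD$ is at most $aM/2$. Define
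\[
\bL:=\bE+M(\bD-\bE).
\]
This divisor is effective, is defined over $\Q$, and has support $\bD$. Fix any continuous metric on $\cO_{\bX}(\bL)$. We regard
\[
\nu_R:=R^{-a}\,\omega_\infty|_{B_R}\qquad(R\ge1)
\]
as a measure on the compact space $\bX(\R)$.

\begin{lem}\label{lem:volume}
The measures $\nu_R$ have bounded mass. Each weak-$*$ limit point as $R\to\infty$ is carried by the manifold $\bE(\R)$ and is absolutely continuous on it.
\end{lem}

\begin{proof}
Cover $\bX(\R)$ by finitely many coordinate boxes $(-1,1)^d$, each relatively compact in a chart in which the components of $\bD$ are coordinate hyperplanes. On a box,
\[
\Ht\asymp\prod_i|x_i|^{-l_i},\qquad \omega_\infty\asymp\prod_i|x_i|^{-d_i}\dd x_1\cdots\mathrm dx_d .
\]
Here $(l_i,d_i)=(1,a+1)$ if $x_i$ defines $\bE$, and otherwise $l_i\ge0$ and $d_i\le al_i/2$.

If no coordinate defines $\bE$, the density of $\omega_\infty$ is $\ll\Ht^{a/2}$. So the box has $\nu_R$-mass $\ll R^{-a/2}$.

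Otherwise exactly one coordinate defines $\bE$, since $\bE$ is smooth. Say it is $x_1$, and put $w:=\prod_{i\ge2}|x_i|^{-l_i}\ge1$. On $B_R$ we have $|x_1|\ge\varepsilon w/R$ for a fixed $\varepsilon>0$. For every open set $A\subset(-1,1)^{d-1}$ it follows that
\[
\nu_R\bigl((-1,1)\times A\bigr)\ll R^{-a}\int_A w^{a/2}\int_{\varepsilon w/R}^\infty\frac{\mathrm dx_1}{x_1^{a+1}}\dd x_2\cdots\mathrm dx_d\ll\Leb(A).
\]
Thus the masses are bounded, and the last bound passes to weak-$*$ limits. Every point outside $\bE(\R)$ lies in a box of the first kind, so the limits are carried by $\bE(\R)$. The bound then gives absolute continuity.
\end{proof}

\subsection{Averages over height balls}
Keep the notation of Section \ref{sec:mixing}.

\begin{prop}\label{prop:balls}
There is a constant $C>0$ such that, for $F\in C_c(\rG/\Gamma)$ and for $F=1$,
\[
\lim_{R\to\infty}R^{-a}\int_{O\cap B_R}F^\sharp\dd\omega_\infty=C\,\rmm(F).
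\]
\end{prop}

\begin{proof}
\emph{Step 1, the limit near one divisor.}
Suppose that $\bE_\eta$ meets $\bX(\R)$. Lemma \ref{lem:conjugates} gives a real highest weight function of the full weight $\eta$. Proposition \ref{prop:model}(3) then gives an open set
\[
\mathcal T_\eta=\bS(\R)\times\R\subset\bX(\R)
\]
with coordinates $(s,u)$ satisfying \eqref{eq:cone}. On $\bS\times\Aone$ the divisor $\bL$ is defined by $u=0$. Hence $\Ht(s,u)=\rho(s,u)/|u|$, with $\rho$ continuous and positive on $\mathcal T_\eta$.

Let $\psi\in C_c(\mathcal T_\eta)$ and put $t:=R^{-1/e}$. The map $\theta_t(s,u)=(s,u/R)$ preserves $O\cap\mathcal T_\eta$ and multiplies $\omega_\infty$ by $R^a$. Changing variables by it gives
\[
\int_O\psi F^\sharp\dd\nu_R=\int_O F^\sharp(\theta_ty)\,\varphi_R(y)\dd\omega_\infty(y),
\qquad
\varphi_R(s,u):=\psi(s,u/R)\,\one_{\{|u|\ge\rho(s,u/R)\}}.
\]
The functions $\varphi_R$ are uniformly bounded. They vanish unless $s$ lies in a fixed compact set and $|u|\ge\min_{\operatorname{supp}\psi}\rho$. This region has finite measure, because $a>0$. By dominated convergence, $\varphi_R$ tends in $L^1$ to $\psi(s,0)\one_{\{|u|\ge\rho(s,0)\}}$. Proposition \ref{prop:dilates}, which holds trivially for $F=1$, now yields
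\begin{equation}\label{eq:local}
\lim_{R\to\infty}\int_O\psi F^\sharp\dd\nu_R=\rmm(F)\int\psi\dd\tau_\eta .
\end{equation}
Here $\tau_\eta$ is the image under $(s,u)\mapsto(s,0)$ of the restriction of $\omega_\infty$ to $O\cap\{|u|\ge\rho(s,0)\}$.

This applies in particular to $\eta=\chi$. Indeed, by Lemma \ref{lem:real} we may take $\bS$ over $\R$, and $\bS(\R)\times\R^\times$ is dense in $\bU(\R)$. So $\bE_\chi$ has real points. The same density shows that $O$ contains a point $(s,u)$, and hence the ray $\{s\}\times u\R_{>0}$. The open set $O\cap\{|u|>\rho(s,0)\}$ is therefore nonempty, and $\tau_\chi\ne0$.

\emph{Step 2, no mass elsewhere.}
Take any sequence $R\to\infty$. By Lemma \ref{lem:volume}, along a subsequence $\nu_R\to\nu$ and $\one_OF^\sharp\nu_R\to\nu'$ in the weak-$*$ topology on $\bX(\R)$. We have $|\nu'|\le\sup|F|\cdot\nu$.

The sets $\mathcal T_\eta\cap\bE(\R)$ are pairwise disjoint. They cover $\bE(\R)$ outside a subvariety of smaller dimension, which is $\nu$-null by Lemma \ref{lem:volume}. So they carry $\nu'$, and \eqref{eq:local} gives $\nu'=\rmm(F)\sum_\eta\tau_\eta$. This limit is independent of the subsequence. Testing against the constant function proves the proposition, with $C$ the total mass of $\sum_\eta\tau_\eta$. This mass is finite by the case $F=1$, and positive by Step 1.
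\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}
The case $F=1$ of Proposition \ref{prop:balls} gives $\omega_\infty(O\cap B_R)\sim CR^a$.

The divisor $\bL$ is $\bG$-stable, so its pull-backs under the action and the projection $\bG\times\bX\to\bX$ agree. Hence $\Ht(gy)/\Ht(y)$ extends to a continuous function on $\rG\times\bX(\R)$, equal to $1$ for $g=1$. Given $\kappa>1$, compactness of $\bX(\R)$ provides a neighbourhood $\Omega$ of $1$ in $\rG$ such that
\[
\kappa^{-1}\Ht(y)\le\Ht(gy)\le\kappa\Ht(y)\qquad(g\in\Omega,\ y\in\bU(\R)).
\]
Let $b_R$ be the indicator function of $O\cap B_R$. Then
\[
\widehat{b_{R/\kappa}}(g\Gamma)\le\#(\Gamma.x\cap B_R)\le\widehat{b_{\kappa R}}(g\Gamma)\qquad(g\in\Omega).
\]
Integrate against a nonnegative $F\in C_c(\rG/\Gamma)$ supported in $\Omega\Gamma/\Gamma$, with $\rmm(F)=1$. By \eqref{eq:unfold} and Proposition \ref{prop:balls}, every limit point of $R^{-a}\#(\Gamma.x\cap B_R)$ lies between $\kappa^{-a}cC$ and $\kappa^acC$. Letting $\kappa\to1$ completes the proof. \qed

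\subsection{Proof of Theorem \ref{thm:HL}}
The passage from orbital counting to the Hardy--Littlewood property is \cite[Theorem 0.3]{BR95}, which is also how \cite{Zha24} concludes. As \cite{BR95} works with norms, we recall the argument to show that the height plays no role in it. For a simply connected semisimple $\Q$-group, we use the following classical facts.
\begin{itemize}
\item Its group of real points is connected.
\item Its $H^1$ over each $\Q_p$ is trivial, and the map from its $H^1$ over $\Q$ to its $H^1$ over $\R$ is bijective \cite[Theorems 6.4 and 6.6]{PR94}.
\item Its Tamagawa number is $1$ \cite{Kot88}.
\item If it has no compact $\Q$-factors, its rational points are dense in its finite adelic points \cite[Theorem 7.12]{PR94}.
\end{itemize}

The $\bG(k)$-orbits on $\bU(k)$ are classified by $\ker(H^1(k,\bH)\to H^1(k,\bG))$. So $O\cap\bU(\Q)$ is exactly one $\bG(\Q)$-orbit. Using Lang's theorem and Hensel's lemma at almost all primes, we also see that $\bG(\Af)$ is transitive on $\bU(\Af)$.

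The set $\mathscr K$ is a finite union of orbits of some compact open subgroup $K\subset\bG(\Af)$, and $\bG(\Af)=K\bG(\Q)$. We may therefore assume that $\mathscr K=K.x$ with $x\in O\cap\bU(\Q)$. Put $\Gamma:=\bG(\Q)\cap K$ and $K_x:=K\cap\bH_x(\Af)$.

The points to be counted are the $y=\gamma.x$, with $\gamma\in\bG(\Q)$, that equal $g.x$ in $\bU(\Af)$ for some $g\in K$. Sending $y$ to $g^{-1}\gamma$ identifies the set of their $\Gamma$-orbits with the finite set $K_x\backslash\bH_x(\Af)/\bH_x(\Q)$. Let $y_1,\dots,y_r$ represent these orbits.

Use the Haar measures given by rational invariant forms compatible with $\omega$. Decomposing the adelic quotients of $\bH_x$ and $\bG$ into orbits of $\bH_x(\R)\times K_x$ and $\rG\times K$ gives
\[
1=\Vol(K_x)\sum_{j=1}^r\Vol(\rH_{y_j}/\rH_{y_j}\cap\Gamma),\qquad 1=\Vol(K)\Vol(\rG/\Gamma).
\]
Hence $\sum_j c(y_j,\Gamma)=\Vol(K)/\Vol(K_x)=\omega_{\mathrm{fin}}(\mathscr K)$. Summing Theorem \ref{thm:count} over $y_1,\dots,y_r$ proves the theorem. \qed

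\end{document}
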